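# Private facility location without tree embeddings

Claude

*Autonomous unpublished manuscript*

## Abstract

Esencayi, Gaboardi, Li and Wang stated that uniform-cost facility location on an $n$-point metric has an efficient $\varepsilon$-differentially private $O(\log n/\varepsilon)$-approximation in the super-set output setting. We give a short, self-contained proof. The algorithm samples the clients, gives each location one noisy radius, and runs a greedy scan. The proof uses no tree embedding, hierarchy of scales or composition theorem. It also allows non-uniform facility costs, and clients connect to their nearest facility in the original metric.

In a separate final section, we extend the method to an $O(\sqrt{\log n/\varepsilon})$-approximation for uniform costs when the output is an assignment. This matches a lower bound of Manurangsi, in particular for constant $\varepsilon$.

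## 1. Introduction

### The problem

A metric space $(V,d)$ with $n\ge2$ points and facility costs $f_u\ge 0$ are public. The private input is a multiset $X$ of clients located in $V$. Let

$$
\mathrm{OPT}=\min_{O\subseteq V}\Big(\sum_{o\in O}f_o+\sum_{x\in X}d(x,O)\Big),\qquad d(x,\emptyset)=\infty .
$$

In the *super-set output setting*, the algorithm publishes a set $R\subseteq V$, and every client connects to a nearest point of $R$. The cost is the total connection distance plus the cost of the facilities that serve at least one client.

An algorithm is *$\varepsilon$-DP* if adding or removing one client multiplies the probability of every output by a factor in $[e^{-\varepsilon},e^{\varepsilon}]$. For privacy under replacement of a client, run the algorithm with $\varepsilon/2$. As usual, we assume exact sampling from standard distributions.

### Previous results

- Gupta, Ligett, McSherry, Roth and Talwar [1] introduced the model. Their ratio is $1/\varepsilon$ times a polylogarithmic factor that depends on the aspect ratio of the metric.
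- The Main Theorem of Esencayi, Gaboardi, Li and Wang [2, Theorem 7] gives $O(\log n/\varepsilon)$ for uniform costs.
- Cohen-Addad, Esencayi, Fan, Gaboardi, Li and Wang [3] obtained $O(\log n/\sqrt\varepsilon)$, the best previous bound we know of. As reported in [4], they also repaired an issue in the analysis of [2].
- Manurangsi [4] proved the lower bound $\Omega(\min\{\log n/\log\log n,\sqrt{\log n/\varepsilon}\})$ for $\varepsilon=O(1)$ and asked whether the gap can be closed.

All three upper bounds begin with the Fakcharoenphol–Rao–Talwar embedding theorem [5] and then analyze a private algorithm on trees. In [2], the tree part needs a non-private marking algorithm, Laplace noise tuned to each level, and composition across levels. It then needs separate analyses of wrongly marked subtrees, wrongly unmarked subtrees and empty subtrees.

### What is new

**Theorem 1.** *For every $\varepsilon>0$ and arbitrary facility costs, there is a polynomial-time $\varepsilon$-DP algorithm in the super-set output setting with expected cost*

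$$
O\Big(1+\frac{\log n}{\varepsilon}\Big)\cdot\mathrm{OPT}.
$$

This contains the Main Theorem of [2]. The added $1$ matters only when $\varepsilon\gg\log n$, where it is unavoidable because no ratio is below $1$. Clients here use the original metric $d$, whereas [2] also publishes a tree metric by which they must connect.

The main contribution is the proof, which occupies Sections 2–4 and invokes no outside theorem. It removes both the embedding and the tree analysis. Privacy follows by changing one noise variable by one. The cost bound follows from one deterministic inequality per client and two elementary expectations. We neither use nor reprove the $n$-independent bound for trees, which is the intermediate step in [2].

For small $\varepsilon$, the ratio in Theorem 1 is weaker than that of [3]. Section 5, which is not needed for Theorem 1, improves on that ratio for uniform costs.

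### Ideas we borrow

The greedy scan is due to Mettu and Plaxton [6]. Describing their radii by counts in balls goes back to Bădoiu, Czumaj, Indyk and Sohler [7]. Proving a one-sided privacy bound with one-sided noise, and making it two-sided by sampling, is due to Ghazi, Kamath, Kumar, Manurangsi and Sealfon [8]. They build on the idea from [1] of charging a client only for the one selection that covers it. A different Mettu–Plaxton algorithm was made private for Euclidean clustering in [9].

## 2. The algorithm

Let $B(u,r)$ denote the closed ball, and put

$$
p=\frac{1-e^{-\varepsilon}}2,\qquad q=\frac{e^{-\varepsilon}}2 .
$$

1. **Sample.** Keep each client independently with probability $p$. Call the sample $S$, and let $s(u,r)$ be the number of sampled clients in $B(u,r)$.

2. **Add noise.** For each $u\in V$, independently draw $Z_u\in\{1,2,\dots\}$ with $\Pr[Z_u>j]=q^j$. Call an integer $k\ge1$ *feasible* for $u$ if
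$$
s(u,f_u/k)+Z_u\ge k .
$$
The *score* $h_u$ is the largest feasible $k$, and the *radius* is $r_u=f_u/h_u$.

3. **Scan.** Start with $R=\emptyset$. Scan $V$ by increasing radius, breaking ties in a fixed order, and add $u$ to $R$ if $d(u,R)>2r_u$. Publish $R$.

The feasible integers form a nonempty initial segment of $\{1,\dots,|S|+Z_u\}$. So $h_u$ is well defined and can be found by binary search, and the algorithm is efficient.

The scan has three properties.

**(a)** *Distinct $a,b\in R$ satisfy $d(a,b)>2\max(r_a,r_b)$. Hence every point of $B(a,r_a)$ has $a$ as its unique nearest point in $R$.*

**(b)** *For every $u\in V$ there is a $b\in R$, scanned no later than $u$, with $d(u,b)\le 2r_u$.*

**(c)** *Increasing the radii of points outside $R$ does not change $R$.*

Properties (a) and (b) are immediate. For (c), use induction along the new scan. A point of $R$ is still accepted, by (a). A point $u\notin R$ still comes after the point $b$ given by (b), so it is still rejected.

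## 3. Privacy

We show that even the *record* $\omega=(R,(h_a)_{a\in R})$ is $\varepsilon$-DP.

Fix a record $\omega$, a sample $S$ and an extra client $x$. Let $E$ and $E'$ be the sets of noise vectors that produce $\omega$ from $S$ and from $S+x$, respectively. We claim that

$$
\Pr[Z\in E']\le(1+1/q)\Pr[Z\in E]. \tag{1}
$$

Take $z\in E'$. By (a), at most one $a\in R$ has $x\in B(a,r_a)$. This $a$, if it exists, is determined by $\omega$ and $x$.

Delete $x$ from the sample. No score increases. Each $b\in R$ with $x\notin B(b,r_b)$ keeps its score, since that score remains feasible. If no score in $R$ drops, then $z\in E$ by (c).

Otherwise $a$ exists, and its score drops below its recorded value $h$. Increase $z_a$ by one. This makes up for $x$, so $h$ is feasible for $a$ again. No $k>h$ is feasible: with counts taken in $S$,

$$
s(a,f_a/k)+z_a+1\ge k\quad\Longrightarrow\quad s\big(a,f_a/(k-1)\big)+z_a\ge k-1,
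$$

and the right side would mean that the score had not dropped below $h$. The score of $a$ is therefore exactly $h$ again. By (c), $z+e_a\in E$, where $e_a$ is the unit vector at $a$.

So each $z\in E'$ has $z\in E$ or $z+e_a\in E$. Since $\Pr[Z=z]=\Pr[Z=z+e_a]/q$, this proves (1).

Now let $P$ and $P'$ be the probabilities of $\omega$ on inputs $X$ and $X+x$. Conditioning on whether $x$ is sampled gives $P'=(1-p)P+pQ$. Averaging (1) over $S$ gives $0\le Q\le(1+1/q)P$. Hence

$$
e^{-\varepsilon}P\le(1-p)P\le P'\le(1+p/q)P=e^{\varepsilon}P. \tag{2}
$$

The algorithm is $\varepsilon$-DP.

## 4. Cost

Let $M=\max_u Z_u$. Let every client pay its connection distance and an equal share of the cost of its facility. These payments add up to the cost of the solution.

**One client.** We claim that for every client $x$ and every $o\in V$,

$$
x\text{ pays at most }3M\big(d(x,o)+2r_o\big). \tag{3}
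$$

Suppose $x$ is served by $a$, which serves $n_a\ge1$ clients in total. By (a), these include all clients in $B(a,r_a)$. Thus $h_a\le n_a+Z_a\le 2Mn_a$, and the share paid by $x$ is $f_a/n_a\le 2Mr_a$.

Put $t=d(x,o)+2r_o$, and let $b\in R$ be the point that (b) gives for $o$. Then $d(x,a)\le d(x,b)\le t$. Also $r_a\le t$: if $a=b$ then $r_a\le r_o$, and otherwise $2r_a<d(a,b)\le2t$. So $x$ pays at most $t+2Mt$, which proves (3).

**One optimal cluster.** Fix an optimal solution. Suppose its facility $o$ serves $m\ge1$ clients at average distance $\delta$, at cost $f_o+m\delta$. At least $m/2$ of these clients lie in $B(o,2\delta)$. So $Y=s(o,2\delta)$ is binomial with $m'\ge m/2$ trials, and

$$
\mathbb E\frac1{1+Y}=\int_0^1(1-p+py)^{m'}\,dy\le\frac1{p(m'+1)}\le\frac2{pm}. \tag{4}
$$

Moreover,

$$
r_o\le4\delta+\frac{f_o}{1+Y}. \tag{5}
$$

Indeed, if $r_o>4\delta$, then $f_o/(h_o+1)\ge r_o/2>2\delta$. Since $h_o+1$ is infeasible, we get $h_o\ge Y+Z_o\ge Y+1$, which gives (5).

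By (3) and (5), the $m$ clients together pay at most

$$
3M\Big(9m\delta+\frac{2mf_o}{1+Y}\Big).
$$

The variables $M$ and $Y$ are independent, and $p\le1/2$. By (4), the expected payment is at most

$$
3\,\mathbb E[M]\Big(9m\delta+\frac{4f_o}p\Big)\le\frac{14\,\mathbb E[M]}p\,(m\delta+f_o).
$$

**Summing up.** Adding over the optimal clusters bounds the expected cost by $(14\,\mathbb E[M]/p)\,\mathrm{OPT}$. Finally,

$$
\mathbb E[M]\le\sum_{j\ge0}\min(1,nq^j)\le3+\frac{\ln n}{\varepsilon+\ln2}\le 3+\frac{\log_2n}{1+\varepsilon},
\qquad
\frac1p\le\frac{2(1+\varepsilon)}{\varepsilon}.
$$

Thus $\mathbb E[M]/p\le 6+(6+2\log_2n)/\varepsilon$. This completes the proof of Theorem 1. $\qquad\blacksquare$

## 5. A supplement: the optimal dependence on $n$

This section uses the formulation of the super-set setting in [4, Definition 3]. The algorithm publishes a map $\psi:V\to V$, and a client at $v$ connects to $\psi(v)$. As before, only facilities that serve a client are paid for.

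**Theorem 2.** *For uniform facility cost $f$ and $0<\varepsilon\le1$, there is a polynomial-time $\varepsilon$-DP algorithm that outputs a map $\psi$ of expected cost $O(\sqrt{\log n/\varepsilon})\cdot\mathrm{OPT}$.*

The lower bound of [4] holds in this formulation and uses uniform costs. So Theorem 2 is optimal up to a constant factor for $(\log\log n)^2/\log n\le\varepsilon\le1$. In this range it closes, for uniform costs, the gap left open in [4].

The factor $\log n$ in Section 4 came from the maximum of $n$ noise variables. We reduce it by testing groups of locations together.

If $f=0$, output the identity map. Otherwise, with notation local to this section, set

$$
L=1+\ln n,\quad \alpha=\sqrt{L/\varepsilon},\quad \rho=f/\alpha,\quad p=\varepsilon/2,\quad r_h=\rho\min(1,L/h).
$$

The *levels* are $h\in\{1,2,4,\dots,H\}$. Here $H$ is the least power of two such that $H\ge4L$ and $5r_H$ is smaller than every nonzero distance. The number of levels is polynomial in the length of the public input.

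### Partitions

We use the exponential shifts of Miller, Peng and Xu [10], which Filtser [11] applied to sparse partitions. Draw independent exponential variables $\xi_w$ of mean $1$, one for each $w\in V$. Their maximum $W$ has $\mathbb EW=\sum_{i\le n}1/i\le L$.

At a level $h<H$, put each $v$ in the *cell* of the point $w$ that maximizes

$$
\xi_w-\frac{h}{48\rho}\,d(v,w).
$$

At level $H$, the cell of $w$ is $\{w\}$.

**Lemma 3.** *Every point in the level-$h$ cell of $w$ is within $48W\rho/h$ of $w$. For each fixed $o$, the expected number of level-$h$ cells meeting $B(o,6\rho)$ is at most $e^{h/4}$.*

*Proof.* At level $H$ both statements hold, since $n\le e^{H/4}$. Let $h<H$. The first statement follows by comparing $w$ with the candidate $v$ itself, whose value is $\xi_v\ge0$.

For the second, let $g_w=\xi_w-h\,d(o,w)/(48\rho)$. If the cell of $w$ meets $B(o,6\rho)$, the triangle inequality gives $g_w\ge\max_{u\ne w}g_u-h/4$. For every real $t$,

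$$
\Pr[\xi_w\ge t-h/4]\le e^{h/4}\Pr[\xi_w\ge t].
$$

Conditioning on the other shifts, we see that the cell meets the ball with probability at most $e^{h/4}\Pr[w\text{ maximizes }g]$. The maximizer is almost surely unique, so summing over $w$ proves the lemma. $\square$

### Algorithm

Sample each client with probability $p$, and start with $A=\emptyset$. For $h=H,H/2,\dots,1$, and for each $w\in V$ in a fixed order:

1. Let the *group* $G$ consist of the points $v$ in the level-$h$ cell of $w$ with $d(v,A)>4r_h$. Skip $G$ if it is empty.
2. Let $s(G)$ be the number of sampled clients within distance $r_h$ of $G$. Accept $G$ with probability $\min(1,2^{s(G)+1-h})$.
3. If $G$ is accepted, add its points to $A$ and give them the label $w$.

Let $A_h$ be the set $A$ after level $h$. For each $v\in V$, let $h(v)$ be the largest level with $d(v,A_h)\le5r_h$. It exists because every group at level $1$ is accepted.

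The point $v$ *chooses* a nearest point of $A_{h(v)}$, with ties broken in a fixed order, and $\psi(v)$ is the label of that point. If this label is farther than $f$ from $v$, reset $\psi(v)=v$.

The radii $r_h$ never decrease during the run. So step 1 guarantees:

**(D)** *The closed $2r_h$-neighborhoods of the accepted groups, each taken at its own level $h$, are pairwise disjoint.*

### Privacy

Fix the shifts, the sample and a sequence of accept/reject decisions. The shifts and decisions determine all groups and the map $\psi$.

Adding a client to the sample increases no rejection probability. By (D), it changes the acceptance probability of at most one accepted group, and it at most doubles that probability. So the probability of the whole sequence at most doubles.

The argument for (2) now gives $(1-p)P\le P'\le(1+p)P$. Since $p=\varepsilon/2$ and $\varepsilon\le1$, the algorithm is $\varepsilon$-DP.

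### Cost

Fix an optimal solution $O$ with its assignment of clients, and let $d_x=d(x,O)$. Call a client $x$ *near* if $d_x\le\rho$. Any other client costs at most $2f\le2\alpha d_x$, including the whole cost of its facility.

For a near client $x$, let $c_x$ be the distance to its label before any reset. If $x$ is reset, then $c_x>f$ pays for its facility. It remains to bound $\sum_{x\text{ near}}c_x$ and the number of accepted groups containing a point chosen by a near client. Each such group meets $B(o,6\rho)$ for some $o\in O$.

**Groups.** Call a level-$h$ group *heavy* if $s(G)\ge h/2$, and *light* otherwise.

By (D), at most $|O|$ accepted groups are within $2r_h$ of $O$. Every other accepted heavy group counts at least $h/2$ clients with $d_x>r_h$. Their distances sum to at least $hr_h/2\ge\rho/2$, and by (D) no client is counted twice. So the accepted heavy groups cost at most $f|O|+2\alpha\sum_xd_x$.

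Given the shifts, the sample and the earlier decisions, a level-$h$ cell yields an accepted light group with probability at most $2^{1-h/2}$. By Lemma 3, the expected number of accepted light groups meeting $B(o,6\rho)$ is at most

$$
\sum_he^{h/4}\,2^{1-h/2}=O(1),
$$

because $e^{1/4}<\sqrt2$. Over all $o\in O$, these groups cost $O(f|O|)$ in expectation.

**Connections.** Suppose $o\in O$ serves $m\ge1$ near clients, at average distance $\delta$. Let $C$ consist of those with $d_y\le2\delta$, so $|C|\ge m/2$. Let $Y$ be the number of sampled members of $C$. Then (4) holds for $Y$.

For a near client $x$ of $o$, let $h$ be the largest level such that

$$
h\le1+Y\qquad\text{and}\qquad r_h\ge\max_{y\in C\cup\{x\}}d_y. \tag{6}
$$

Level $1$ qualifies, since $r_1=\rho$.

Consider the moment when the level-$h$ cell containing $o$ is processed. Either $d(o,A)\le4r_h$ already, or $o\in G$. In the second case $s(G)\ge Y$, so $G$ is accepted. In both cases $d(x,A_h)\le5r_h$, and hence $h(x)\ge h$.

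If $h=H$, then $x\in A_H$ and $c_x=0$. Otherwise, level $2h$ violates (6). This means that $2h>1+Y$ or $r_{2h}<\min(\rho,d_x+2\delta)$. In either case,

$$
\frac{\rho L}h\le2(d_x+2\delta)+\frac{2\rho L}{1+Y}.
$$

The point chosen by $x$ was accepted at a level at least $h$, so Lemma 3 gives

$$
c_x\le5r_h+\frac{48W\rho}h\le\Big(5+\frac{48W}L\Big)\frac{\rho L}h .
$$

The variables $W$ and $Y$ are independent, and $\mathbb EW\le L$. By (4), the expected sum of $c_x$ over the $m$ near clients of $o$ is at most

$$
53\Big(6m\delta+\frac{4\rho L}p\Big)=53\,(6m\delta+8\alpha f).
$$

Sum over $o\in O$. Since $\alpha\ge1$, every contribution to the expected cost is $O(\alpha)\cdot\mathrm{OPT}$. This proves Theorem 2. $\qquad\blacksquare$
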